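\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\arabic*)}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wu}{\widehat u}
\newcommand{\wv}{\widehat v}
\newcommand{\ww}{\widehat w}
\newcommand{\wV}{\widehat V}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}
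\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Global well-posedness and a sharp breakdown threshold\\ for a nonlocal model for cell-cell adhesion via receptor binding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A porous medium equation with nonlocal adhesion, coupled to a nonlinear integral equation for the fraction of bound receptors, is studied in arbitrary dimension. Rajendran and Zhigun showed that this system is well-posed for short times if the initial value has small support and is close to a non-degenerate reference state. Here the problem is solved for large data. The outcome is decided by the order $a^-$ of the singularity of the unbinding rate at the sensing radius. If $a^-<1$, every bounded, compactly supported initial value has a unique global weak solution, and a Lipschitz estimate in $L^1$ holds. If $a^-\geq1$, no nonzero solution is global. In that case, a compact initial support without two points one sensing radius apart gives a unique solution, whose lifespan is exactly the time at which such a pair forms. An example shows that uniqueness can fail for unbounded supports. The main tools are a monotonicity property of the integral equation and an $L^1$ stability estimate for the porous medium equation which involves no derivative of the difference of the drifts.
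\end{abstract}

\section{Introduction}
We consider the Cauchy problem
\begin{subequations}\label{PDE}
\begin{alignat}{2}
&\partial_tu=\Delta u^2-\nabla\cdot\big(wu\chi(u)(\nabla H\star u)\big)&&\qquad\text{in }(0,T]\times\R^d,\\
&u(0,\cdot)=u_0&&\qquad\text{in }\R^d,
\end{alignat}
\end{subequations}
together with the integral equation
\begin{align}
w=\Y(u,w):=\frac{\G^+((1-w)u)}{\G^+((1-w)u)+\G^-(wu)}\qquad\text{in }\{u>0\}.\label{IE}
\end{align}
The unknowns are $u\geq0$ and $w\in[0,1]$, the dimension $d\in\N$ is arbitrary, $\star$ is the spatial convolution, and
\begin{subequations}\label{Ass}
\begin{align}
&\chi\in C^1_b([0,\infty)),\qquad\chi(0)=0,\\
&H(x):=-\int_0^{\min\{|x|,1\}}F(s)\,ds,\qquad F\in C^1([0,\infty)),\\
&\G^\pm f(t,x):=\int_{\R^d}G^\pm(t,x,y)f(y)\,dy,\qquad G^\pm(t,x,y):=\varphi^\pm(|x-y|)K^\pm\Big(t,\frac{x+y}2\Big),\\
&\varphi^\pm(s):=\big(1-s^{b^\pm}\big)^{\pm a^\pm}\ \text{ for }s<1,\qquad\varphi^\pm(s):=0\ \text{ for }s\geq1,\qquad a^\pm>0,\quad b^\pm\geq2,\label{AssPhi}\\
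&K^\pm\in C^2([0,\infty)\times\R^d;(0,\infty)).
\end{align}
\end{subequations}
In this model $u$ is a cell density, $w$ is the fraction of bound adhesion receptors, and $v:=wu$ measures the bonds. Cells interact within a sensing radius equal to one. Bonds form at rate $G^+$ and break at rate $G^-$, and the latter blows up with order $a^-$ as the length of a bond approaches the sensing radius.

Nonlocal adhesion terms go back to \cite{APS}. For equations without the variable $w$, global solvability is known for linear \cite{HPW}, porous medium (PM) \cite{BCM,BS}, and degenerate myopic \cite{EZ} diffusion. The coupling with an integral equation for the receptors was derived in \cite{ZR}. The only analysis of \eqref{PDE}-\eqref{IE} that we know of is due to Rajendran and Zhigun \cite{RZ}. Their main result, \cite[Theorem 4.8]{RZ}, assumes that $\supp u_0\subset\overline{B_{\rho/4}}$ for some
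\begin{align*}
\rho<\min\left\{\frac12,\frac{d+2}{\|u_0\|_{L^1}\|\chi'\|_{L^\infty}\|F\|_{L^\infty(0,1)}}\right\},
\end{align*}
and that $u_0$ is close in the Kantorovich-Rubinstein norm to a measure $\mu_0$ for which \eqref{IE} has a solution $w_0$ with invertible linearisation. It yields a solution for a short time, which is unique among those whose component $w$ stays close to $w_0$ in $W^{1,\infty}$.

We remove the smallness of the support, the reference pair $(\mu_0,w_0)$, and the restriction on the uniqueness class, and we determine how long the solution exists. For nonzero, bounded, compactly supported $u_0$ we find that
\begin{center}
\emph{a global solution exists if and only if $a^-<1$, and it is then unique.}
\end{center}
For $a^-\geq1$, if $\supp u_0$ contains no two points at distance one, the problem is well-posed until the support acquires such a pair, and no solution exists beyond this time.

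Section \ref{SecCh} describes the ideas. Sections \ref{SecPre} and \ref{SecMain} contain the preliminaries and the precise statements. Equation \eqref{IE} is treated in Section \ref{SecIE}, and the PM equation with a given bounded drift in Section \ref{SecPM}. The results for the coupled system are proved in Section \ref{SecProof}, which ends with an example of non-uniqueness.

\section{Analytical challenges for large data and their handling}\label{SecCh}
As in \cite{RZ}, we first study the two equations separately. Once the support of $u$ is large, the singularity of $G^-$ cannot be avoided. For \eqref{IE} this raises two issues.
\begin{enumerate}[label=(IE\arabic*),leftmargin=*]
\item There is no known solution to perturb. We clear the denominator and write \eqref{IE} as
\begin{align}
\int_{\R^d}\Big(G^-(x,y)w(x)w(y)-G^+(x,y)(1-w(x))(1-w(y))\Big)u(y)\,dy=0.\label{balance}
\end{align}
The bracket is symmetric in $(x,y)$ and increasing in both $w(x)$ and $w(y)$. This gives uniqueness. Existence follows from Schauder's theorem.
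\item The map $\Y(u,\cdot)$ is not a contraction in general. However, the difference of two solutions satisfies an equation $p+\PP p=e$ with a Markov operator $\PP$. The kernels of $\PP$ and $\PP^2$ overlap, which bounds $p$ by $e$ in $L^1$. Comparing consecutive powers in this way is familiar from the zero-two law \cite{OS}.
\end{enumerate}
For \eqref{PDE} there are three further issues.
\begin{enumerate}[label=(PDE\arabic*),leftmargin=*]
\item A priori, the drift $V=w(\nabla H\star u)$ is only bounded. The barriers of \cite{RZ} need a bounded divergence, so we use De Giorgi iterations in their place, cf. \cite{DiB}.
\item The $L^1$ stability estimate \cite[Lemma 6.9]{RZ} contains the divergence of the difference of two drifts, whereas $\G^-$ gains less than one derivative in $L^1$. This is the main obstacle to uniqueness. We use the duality method (see \cite{Vaz}) and prove a weighted second-order estimate for the degenerate dual problem. The dual flux then has traces on spheres and can be integrated against $G^-$. One ingredient is an $L^4$ bound for $\nabla u$ of the kind found in \cite{AB,DP,DSS}.
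\item To identify the lifespan for $a^-\geq1$, we need to know that a free boundary which has moved does not stop. For the PM equation this is due to Caffarelli and Friedman \cite{CF}; see \cite{KZ} for regular drifts. We follow their scheme, but replace the Aronson-B\'enilan estimate by the elliptic Harnack inequality for a time average of $u^2$. This average satisfies an inequality of Alt-Phillips type \cite{AP}.
\end{enumerate}

\section{Preliminaries}\label{SecPre}
\subsection{Notation}
We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, $E_T:=(0,T)\times\R^d$, and $\TT_L:=(\R/2L\mathbb Z)^d$ for $2\leq L\in\N$. The letter $X$ stands for $\R^d$ or $\TT_L$, and $\|\cdot\|_p$ is the norm in $L^p(X)$. A function $f\geq0$ is identified with the measure $f\,dx$, and $\supp f$ is the support of that measure. Constants $C$ may change from line to line. We set
\begin{align}
g(s):=s\chi(s),\qquad\text{so that}\qquad|g(s)|\leq\|\chi\|_{L^\infty}s,\quad|g(s)|\leq\|\chi'\|_{L^\infty}s^2,\quad|g'(s)|\leq2\|\chi'\|_{L^\infty}s.\label{g}
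\end{align}
The classes of densities that we use are
\begin{align*}
U&:=\{f\in L^1(\R^d)\cap L^\infty(\R^d):\ f\geq0,\ f\neq0\},\\
U_r(R,N,\sigma)&:=\Big\{f\in U:\ \supp f\subset\overline{B_R},\ f\leq N,\ \int_{B_r(x)}f\geq\sigma\text{ for all }x\in\supp f\Big\}.
\end{align*}
Every compactly supported $f\in U$ lies in $U_r(R,N,\sigma)$ for some $R,N,\sigma>0$, because $x\mapsto\int_{B_r(x)}f$ is continuous and positive on $\supp f$. For such $f$ we define the \emph{gap}
\begin{align*}
\gamma(f):=\min\big\{\big||x-y|-1\big|:\ x,y\in\supp f\big\}\in[0,1].
\end{align*}

\subsection{Standard tools}\label{SecTools}
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{Titer} Let $Y_j\in[0,\infty)$. If $Y_{j+1}\leq C^{j+1}Y_j^{1+\kappa}$ with $\kappa>0$, and $Y_0$ is small in terms of $C$ and $\kappa$, then $Y_j\to0$. If $Y_{j+1}\leq cY_j^\kappa$ with $\kappa\in(0,1)$, then $\limsup Y_j\leq c^{1/(1-\kappa)}$.
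\item\label{TGN} For $p\in[1,2]$, the Gagliardo-Nirenberg inequality $\int_X|f|^{2+2p/d}\leq C\|f\|_{H^1}^2\big(\int_X|f|^p\big)^{2/d}$ holds. Summation over unit cubes shows that $C$ is independent of $L$.
\item\label{THar} Let $r\leq1$, let $\xi$ be a bounded vector field, and let $0\leq W\in H^1(B_{4r}(x))$ satisfy $\Delta W-\nabla\cdot(\xi W)=f\in L^\infty$. Then $W$ is continuous and
\begin{align*}
\sup_{B_r(x)}W\leq C\Big(\inf_{B_r(x)}W+r^2\|f\|_{L^\infty(B_{4r}(x))}\Big),\qquad
r^{-d}\int_{B_r(x)}W\leq C\Big(\inf_{B_r(x)}W+r^2\|f_+\|_{L^\infty(B_{4r}(x))}\Big),
\end{align*}
where $C$ depends only on $d$ and a bound for $|\xi|$ \cite[Theorems 8.17, 8.18, 8.22]{GT}. Low dimensions are covered by adding dummy variables.
\item\label{TKak} A set-valued self-map of a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point if its graph is closed and its values are nonempty and convex \cite{Gli}.
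\end{enumerate}

\section{Problem setting and main results}\label{SecMain}
Assumptions \eqref{Ass} hold throughout. Operators $\G^\pm$ and $\Y$ act on measures in the obvious way.
\begin{Definition}[Solutions to \eqref{IE}]\label{DefIE}
Fix $t\geq0$ and a finite positive Borel measure $\mu$ on $\R^d$. A Borel function $w:\R^d\to[0,1]$ solves \eqref{IE} for $\mu$ if $\G^-\mu<\infty$ and $w=\Y(\mu,w)$ hold $\mu$-a.e. Solutions that agree $\mu$-a.e. are identified.
\end{Definition}
For a bounded measurable vector field $V$ we also need the problem
\begin{align}
\partial_tu=\Delta u^2-\nabla\cdot(g(u)V)\quad\text{in }(0,T)\times X,\qquad u(0)=u_0.\label{PM}
\end{align}
\begin{Definition}[Solutions to \eqref{PM} and to \eqref{PDE}-\eqref{IE}]\label{DefSol}\
\begin{enumerate}
\item A function $u\geq0$ solves \eqref{PM} if $u\in L^\infty(0,T;L^1\cap L^\infty)\cap C([0,T];H^{-1})$, $u^{3/2}\in L^2(0,T;H^1)$, $u(0)=u_0$, and the equation holds in the sense of distributions.
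\item A pair of measurable functions $(u,w)$ with $0\leq w\leq1$ solves \eqref{PDE}-\eqref{IE} on $[0,T]$ if $u$ solves \eqref{PM} in $\R^d$ with $V=w(\nabla H\star u)$, and $w(t)$ solves \eqref{IE} for $u(t)$ at every $t\in[0,T]$. Solutions with the same $u$ and $wu$ are identified.
\end{enumerate}
\end{Definition}
\begin{Remark}
A solution to \eqref{PM} satisfies $u^2\in L^2(0,T;H^1)$ and $\partial_tu\in L^2(0,T;H^{-1})$. A cut-off argument gives
\begin{align}
\int u(t)\eta-\int u(s)\eta=\int_s^t\!\!\int u^2\Delta\eta+g(u)V\cdot\nabla\eta\qquad\text{for }\eta\in C^2_b(X),\ 0\leq s\leq t\leq T.\label{veryweak}
\end{align}
Hence mass is conserved, and $u$ is continuous in time, weakly in $L^1$ and weakly-$*$ in $L^\infty$. We are thus using the solution concept of \cite[Section 4]{RZ}. The condition $\G^-\mu<\infty$ is taken from there. We impose it only $\mu$-a.e., since for $a^-\geq1$ it fails outside the support even if the support is small.
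\end{Remark}

Our first result concerns the integral equation alone.
\begin{Theorem}[Unique solvability of \eqref{IE}]\label{ThmIE}
Let $\mu$ be a finite positive Borel measure with $\G^-\mu<\infty$ $\mu$-a.e. Then \eqref{IE} has a solution. It is unique if $\int\G^+\mu\,d\mu<\infty$, in particular if $\supp\mu$ is compact or $K^+$ is bounded.
\end{Theorem}
The next two theorems are the main results.
\begin{Theorem}[Global well-posedness for $a^-<1$]\label{ThmGlobal}
Let $a^-<1$, and let $T>0$ be arbitrary.
\begin{enumerate}
\item For every compactly supported $u_0\in U$, system \eqref{PDE}-\eqref{IE} has exactly one solution on $[0,T]$. The support of $u$ is bounded, and $u,wu\in C([0,T];L^1(\R^d))$.
\item For $u_0,\wu_0\in U_{1/4}(R,m_\infty,\sigma)$ the corresponding solutions satisfy
\begin{align}
\max_{[0,T]}\big(\|u-\wu\|_1+\|wu-\ww\wu\|_1\big)\leq C\|u_0-\wu_0\|_1,\label{Lip}
\end{align}
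where $C$ depends only on $d,T,R,m_\infty,\sigma$, and the parameters in \eqref{Ass}.
\item If $K^+$ is bounded on $[0,T]\times\R^d$, then a solution on $[0,T]$ exists for every $u_0\in U$. For each $m_\infty>0$ it is unique for all $u_0$ in a dense $G_\delta$ subset of $\{f\in L^1(\R^d):\ 0\leq f\leq m_\infty\}$.
\end{enumerate}
\end{Theorem}
\begin{Theorem}[Exact lifespan for $a^-\geq1$]\label{ThmBreak}
Let $a^-\geq1$ and $u_0\in U$, with $\|u_0\|_1\leq m$ and $u_0\leq m_\infty$. Let $T_{\max}$ be the supremum of all $T$ such that \eqref{PDE}-\eqref{IE} has a solution on $[0,T]$, with $\sup\emptyset:=0$. There are $c_1,C_1>0$, depending only on $d,\chi,F,m,m_\infty$, such that the following holds.
\begin{enumerate}
\item $T_{\max}\leq1+C_1\big(\sup_x\int_{B_{1/2}(x)}u_0\big)^{-2}<\infty$.
\item Let $\supp u_0$ be compact and $\gamma(u_0)>0$. Then $T_{\max}\geq c_1\gamma(u_0)^2$, there is at most one solution on any interval $[0,T]$, and
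\begin{align*}
\gamma(u(t))>0\quad\text{for }t<T_{\max},\qquad\gamma(u(t))\downarrow0\quad\text{as }t\uparrow T_{\max}.
\end{align*}
\item Estimate \eqref{Lip} holds for any two solutions on $[0,T]$ that start in $U_{1/4}(R,m_\infty,\sigma)$ and whose gaps stay above some $\gamma>0$. The constant then depends on $\gamma$ as well.
\end{enumerate}
\end{Theorem}
\begin{Remark}[Comparison with \cite{RZ}]
Let $\rho<1/2$. Any $u_0\leq m_\infty$ of mass $m$ supported in $\overline{B_{\rho/4}}$ belongs to $U_{1/4}(1,m_\infty,m)$. By \eqref{speed} below, the support stays in $B_\rho$ for a time that depends only on $d,\chi,F,m,m_\infty,\rho$. On $\overline{B_\rho}\times\overline{B_\rho}$ the kernels $G^\pm$ are positive and $C^2$, so \eqref{Lip} also bounds $\Y(u,w)-\Y(\wu,\ww)$ in $C^2(\overline{B_\rho})$. Thus, for every $a^->0$, the existence, uniqueness, and Lipschitz statements of \cite[Theorem 4.8]{RZ} hold without a reference pair.
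\end{Remark}
\begin{Remark}[Scope]
Under \eqref{Ass} alone, compactness of the support cannot be dropped from Theorem \ref{ThmGlobal}(1), see Example \ref{ExNon}. That example has unbounded $K^\pm$. For bounded $K^\pm$, we do not know whether the generic uniqueness in Theorem \ref{ThmGlobal}(3) extends to all $u_0\in U$.
\end{Remark}

\section{Well-posedness of \texorpdfstring{\eqref{IE}}{the integral equation} for fixed \texorpdfstring{$u$}{u}}\label{SecIE}
We suppress $t$ where possible. Given $\mu$ and $w$, we write
\begin{align*}
A^+:=\G^+((1-w)\mu),\qquad A^-:=\G^-(w\mu),\qquad D:=A^++A^-.
\end{align*}
Whatever $w$ is,
\begin{align}
D(x)\geq\int\min\{G^+,G^-\}(x,y)\,d\mu(y)>0\qquad\text{for }x\in\supp\mu.\label{Dpos}
\end{align}

\subsection{Existence and uniqueness (proof of Theorem \ref{ThmIE})}
\begin{proof}[Proof of Theorem \ref{ThmIE}]
The set $\{w\in L^2(\mu):\ 0\leq w\leq1\}$ is closed, convex, and invariant under $\Y(\mu,\cdot)$. Let $w_n\rightharpoonup w$ in this set. Then $w_n\wstar w$ in $L^\infty(\mu)$. For $\mu$-a.e. $x$ we have $G^\pm(x,\cdot)\in L^1(\mu)$, and so $A_n^\pm(x)\to A^\pm(x)$. By \eqref{Dpos} and dominated convergence, $\Y(\mu,w_n)\to\Y(\mu,w)$ strongly in $L^2(\mu)$. Hence $\Y(\mu,\cdot)$ is continuous and compact, and Schauder's theorem gives a solution.

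Now let $\int\G^+\mu\,d\mu<\infty$, and let $w_1,w_2$ be solutions. Denote by $\Phi_i(x,y)$ the bracket in \eqref{balance} for $w_i$. Since $w_iA_i^-=(1-w_i)A_i^+\leq\G^+\mu$ $\mu$-a.e., both terms of $\Phi_i$ belong to $L^1(\mu\otimes\mu)$. Moreover, $\Phi_i$ is symmetric and its integral in either variable vanishes. Set $s:=1$ on $S:=\{w_1>w_2\}$ and $s:=-1$ elsewhere. Then
\begin{align*}
\iint(\Phi_1-\Phi_2)(x,y)\,(s(x)+s(y))\,d\mu(x)\,d\mu(y)=0.
\end{align*}
The integrand vanishes where $s(x)\neq s(y)$. By monotonicity it is nonnegative elsewhere, and it is positive if $x,y\in S$ and $|x-y|<1$. So $\mu(S\cap B)^2=0$ for every open ball $B$ of radius $1/2$, that is, $w_1\leq w_2$ $\mu$-a.e. Exchanging $w_1$ and $w_2$ completes the proof.
\end{proof}
\begin{Remark}
The non-degeneracy condition of \cite{RZ} always holds. Let $\mu\neq0$ be supported in $\overline{B_\rho}$, $\rho<1/2$, and let $w=\Y(\mu,w)$ in $\overline{B_\rho}$. An element $h$ of the kernel of $id-\partial_w\Y(\mu,w)$ satisfies $Dh+(1-w)\G^+(h\mu)+w\G^-(h\mu)=0$. Integration against $(\sign h)\mu$ gives
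\begin{align*}
\iint\big(G^+(x,y)(1-w(y))+G^-(x,y)w(y)\big)|h(x)|\big(1+\sign h(x)\sign h(y)\big)\,d\mu(x)\,d\mu(y)=0.
\end{align*}
As above, $h=0$ $\mu$-a.e., and then $h=0$ in $\overline{B_\rho}$ by the equation. Since $\partial_w\Y(\mu,w)$ is compact in $W^{1,\infty}(B_\rho)$ \cite[Lemmas 5.8 and 5.10]{RZ}, the operator $id-\partial_w\Y(\mu,w)$ is invertible.
\end{Remark}

\subsection{Stability and regularity for integrable kernels}
In this Subsection we replace \eqref{AssPhi} by the condition
\begin{align}
\varphi^\pm\in C([0,1);(0,\infty)),\qquad\varphi^\pm=0\text{ in }[1,\infty),\qquad\varphi^+\in L^\infty(0,1),\qquad\varphi^-\in L^1(0,1).\label{Int}
\end{align}
It covers \eqref{AssPhi} with $a^-<1$, as well as truncations of $\varphi^-$ for any $a^-$. The proof of Theorem \ref{ThmIE} applies without change. We set
\begin{align}
k(x):=(1+\varphi^++\varphi^-)(|x|)\one_{B_1}(x),\qquad k\in L^1(\R^d).\label{k}
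\end{align}
Now $\G^-u$ is finite everywhere for $0\leq u\in L^1\cap L^\infty$. Whenever the solution $w$ for $u$ at time $t$ is unique, we write $\NN(t,u):=wu$.
\begin{Lemma}\label{LemCont}
Assume \eqref{Int}. Let $t_n\to t$, $0\leq u_n\leq N$, and $u_n\to u$ in $L^1$. If $\NN$ is defined at all these points, then $\NN(t_n,u_n)\to\NN(t,u)$ in $L^1$.
\end{Lemma}
\begin{proof}
Along a subsequence, $v_n:=\NN(t_n,u_n)\wstar v$ in $L^\infty$, where $0\leq v\leq u$. Since $G^\pm(t_n,x,\cdot)\to G^\pm(t,x,\cdot)$ in $L^1$, we have $A_n^+\to A^+:=\G^+(u-v)$ and $A_n^-\to A^-:=\G^-v$ pointwise. By \eqref{Dpos} and dominated convergence, $v_n=u_nA_n^+/D_n\to uA^+/D$ in $L^1$. So $v/u$ solves \eqref{IE} for $u$, and $v=\NN(t,u)$. As the limit is unique, the whole sequence converges.
\end{proof}
\begin{Lemma}\label{LemIEstab}
Assume \eqref{Int}, and let $T,R,N,\sigma>0$. There are $\delta,C>0$ such that for all $t\in[0,T]$ and $u,\wu\in U_{2/5}(R,N,\sigma)$ the following holds. The function
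\begin{align}
w:=\frac{A^+}{\max\{A^++A^-,\delta\}}\qquad\text{in }\R^d\label{ext}
\end{align}
is a representative of the solution for $u$. With $\ww$ defined likewise, $v:=wu$, and $\wv:=\ww\wu$,
\begin{subequations}
\begin{align}
\|v-\wv\|_1&\leq C\|u-\wu\|_1,\label{vLip}\\
|w-\ww|&\leq Ck\star(|u-\wu|+|v-\wv|)\qquad\text{in }\R^d,\label{wpoint}\\
\|\nabla w\|_2&\leq C(1+\|\nabla u\|_2)\qquad\text{if }u\in H^1.\label{wH1}
\end{align}
\end{subequations}
\end{Lemma}
\begin{proof}
There are $c,C>0$ such that
\begin{align}
c\one_{\{|x-y|\leq4/5\}}\leq G^\pm(t,x,y)\leq Ck(x-y)\qquad\text{for }t\in[0,T],\ x\in\R^d,\ y\in\overline{B_R}.\label{Gbounds}
\end{align}
Hence $\delta:=c\sigma\leq D\leq C$ on $\supp u$, and \eqref{ext} represents the solution. The right-hand side of \eqref{ext} is a Lipschitz function of $(A^+,A^-)\in[0,\infty)^2$, which gives \eqref{wpoint}.

\step{1} We prove \eqref{vLip}. Set $f:=u-v$, $z:=u-\wu$, and $h:=v-\wv$. Bars denote means of the two solutions, e.g. $\bar u=(u+\wu)/2$. Equation \eqref{IE} reads $v\G^-v=f\G^+f$. Subtracting the same identity for $\wu$, we obtain
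\begin{align}
\bar Dh+\bar v\G^-h+\bar f\G^+h=\bar A^+z+\bar f\G^+z=:e,\qquad\|e\|_1\leq C\|z\|_1.\label{diff}
\end{align}
On $\Sigma:=\supp\bar u$ we have $\delta/2\leq\bar D\leq C$ and $\int_{B_{2/5}(x)}\bar u\geq\sigma/2$. For $x,y\in\Sigma$ define
\begin{align*}
P(x,y):=\frac{G^-(x,y)\bar v(y)+G^+(x,y)\bar f(y)}{\bar D(x)},\qquad\PP p(y):=\int_\Sigma P(x,y)p(x)\,dx.
\end{align*}
Each $P(x,\cdot)$ is a probability density, so $\|\PP\|\leq1$ in $L^1(\Sigma)$. By the symmetry of $G^\pm$, \eqref{diff} says that $p+\PP p=e$ for $p:=\bar Dh$.

By \eqref{Gbounds}, $P(x,y)\geq c'\bar u(y)$ if $|x-y|\leq4/5$, for some $c'>0$. Put $\eps:=c'\sigma/2\leq1$. For $y\in B_{2/5}(x)$ the kernel of $\PP^2$ satisfies
\begin{align*}
P_2(x,y)\geq\int_{\Sigma\cap B_{2/5}(x)}P(x,x')P(x',y)\,dx'\geq\eps c'\bar u(y).
\end{align*}
Thus $\int\min\{P,P_2\}(x,y)\,dy\geq\eps^2$ for all $x\in\Sigma$, and so $\|\PP^2-\PP\|\leq2-2\eps^2$. The identity
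\begin{align*}
2p=(\PP^2-\PP)p+2e-\PP e
\end{align*}
now yields $2\eps^2\|p\|_1\leq3\|e\|_1$, and \eqref{vLip} follows.

\step{2} We prove \eqref{wH1}. Write $d_y\phi:=\phi(\cdot+y)-\phi$ for $|y|\leq1$. Given $\eps>0$, split $\varphi^\pm(|\cdot|)$ into a function in $C_c^\infty(B_1)$ and a remainder of $L^1$ norm at most $\eps$. Since $K^\pm$ is locally Lipschitz, Young's inequality gives
\begin{align*}
\|d_y\G^\pm\phi\|_2\leq C\eps\|d_y\phi\|_2+C_\eps|y|\qquad\text{whenever }0\leq\phi\leq N\one_{\overline{B_R}}.
\end{align*}
We use this for $v$ and $f$, noting that $|d_yv|,|d_yf|\leq|d_yu|+N|d_yw|$. By \eqref{ext},
\begin{align*}
\|d_yw\|_2\leq C\eps\big(\|d_yu\|_2+\|d_yw\|_2\big)+C_\eps|y|.
\end{align*}
The left-hand side is finite because $w$ is bounded and compactly supported. Choosing $C\eps\leq1/2$ proves \eqref{wH1}.
\end{proof}

\subsection{An obstruction for non-integrable kernels}
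\begin{Lemma}\label{LemObs}
Let $a^-\geq1$, and let \eqref{IE} have a solution for $u\in U$. If $u>0$ a.e. in a neighbourhood of $x$, and $y\in\supp u$, then $|x-y|\neq1$.
\end{Lemma}
\begin{proof}
The sets $S_n:=B_n\cap\{u>1/n\}\cap\{\G^-u\leq n\}$ increase to $S:=\{u>0\}$ up to a null set, and
\begin{align*}
\int\varphi^-(|h|)\,|S_n\cap(S_n+h)|\,dh=\iint_{S_n\times S_n}\varphi^-(|x'-y'|)\,dx'\,dy'\leq C_n\int_{S_n}\G^-u<\infty.
\end{align*}
The function $h\mapsto|S_n\cap(S_n+h)|$ is continuous, and $\varphi^-(s)\geq(b^-(1-s))^{-1}$ for $s<1$. So this function vanishes for $|h|=1$. Hence $|S\cap(S+h)|=0$ for all unit vectors $h$. On the other hand, the assumptions imply $|S\cap(S+x-y)|>0$.
\end{proof}

\section{A PDE with PM diffusion and a bounded advection direction}\label{SecPM}
In this Section we study \eqref{PM} under the assumptions
\begin{align}
|V|\leq\beta,\qquad0\leq u_0\leq m_\infty,\qquad\|u_0\|_1\leq m.\label{AssV}
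\end{align}
All constants may depend on $d$, $\|\chi\|_{W^{1,\infty}}$, and $\beta$. Only further dependences are indicated.

\subsection{Well-posedness and finite speed of propagation}
The first Lemma is the $H^{-1}$ argument of \cite[Lemma 6.2]{RZ} with a source term.
\begin{Lemma}\label{LemHm}
Let $u,\wu\leq N$ solve \eqref{PM} with data $(g,V,u_0)$ and $(\widehat g,\wV,\wu_0)$. Then, with $e:=g(\wu)V-\widehat g(\wu)\wV$,
\begin{align*}
\max_{[0,T]}\|u-\wu\|_{H^{-1}}^2+\int_0^T\|u-\wu\|_3^3\leq C(T,N)\Big(\|u_0-\wu_0\|_{H^{-1}}^2+\int_0^T\|e\|_2^2\Big).
\end{align*}
In particular, solutions to \eqref{PM} are unique.
\end{Lemma}
\begin{proof}
Let $z:=u-\wu$, $\alpha:=u+\wu$, and $\phi:=(1-\Delta)^{-1}z$. By \eqref{g}, $|g(u)-g(\wu)|\leq C\alpha|z|$. Hence
\begin{align*}
\frac12\frac d{dt}\|\phi\|_{H^1}^2=\int\alpha z(\phi-z)+\int\big((g(u)-g(\wu))V+e\big)\cdot\nabla\phi\leq-\frac12\int\alpha z^2+C\|\phi\|_{H^1}^2+\|e\|_2^2.
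\end{align*}
Since $\alpha\geq|z|$, Gr\"onwall's inequality gives the claim.
\end{proof}
\begin{Lemma}\label{LemTorus}
Under \eqref{AssV}, problem \eqref{PM} has a solution in $\TT_L$. It satisfies
\begin{gather}
u\leq N,\qquad\|u^{3/2}\|_{L^2(0,T;H^1)}\leq C,\label{apriori}\\
\|\nabla u\|_{L^2(0,T;L^2)}\leq C_L.\label{entropy}
\end{gather}
The constants depend on $T,m,m_\infty$, and only $C_L$ depends on $L$.
\end{Lemma}
\begin{proof}
Extend $V$ by zero in time and $\chi$ as an odd function. Mollify $V$, $\chi$, and $u_0$ with even kernels, and add to the initial value a small positive constant that tends to zero. Then \eqref{g} and \eqref{AssV} persist with $m+1$ and $m_\infty+1$. By the maximum principle, each regularised problem has a priori bounds from above and away from zero on $[0,T]$. It therefore has a smooth positive solution \cite[Chapter V]{LSU}. We call these the \emph{smooth approximations} and first prove the bounds for them.

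Testing with $u_\ell:=(u-\ell)_+$ and using $|g(u)V|\leq Cu$, we get
\begin{align*}
\frac12\frac d{dt}\int u_\ell^2+\int u|\nabla u_\ell|^2\leq C\int_{\{u>\ell\}}u.
\end{align*}
For $\ell=0$ this bounds $\nabla u^{3/2}$. For $\ell\geq m_\infty+1$ it gives
\begin{align*}
E(\ell):=\max_{[0,T]}\|u_\ell\|_2^2+\int_0^T\|u_\ell\|_{H^1}^2\leq C\iint_{\{u>\ell\}}u\leq CT(m+1).
\end{align*}
Let $\ell_j:=(2-2^{-j})\ell$ and $q:=2+4/d$. On $\{u>\ell_{j+1}\}$ we have $u\leq C^{j+1}\ell^{1-q}u_{\ell_j}^q$. By \ref{TGN}, $Y_j:=E(\ell_j)/\ell$ satisfies $Y_{j+1}\leq C^{j+1}Y_j^{1+2/d}$, and $Y_0\leq C/\ell$. For large $\ell$, \ref{Titer} yields $u\leq2\ell=:N$. This proves \eqref{apriori}. Estimate \eqref{entropy} follows from
\begin{align*}
\frac d{dt}\int u\log u=-2\int|\nabla u|^2+\int\chi(u)V\cdot\nabla u\leq-\int|\nabla u|^2+C|\TT_L|.
\end{align*}
By Lemma \ref{LemHm}, the smooth approximations converge in $C([0,T];H^{-1})$ and in $L^3((0,T)\times\TT_L)$. The limit is the required solution.
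\end{proof}
\begin{Lemma}\label{LemLocal}
Let $u\in L^2(0,T;H^1)$ solve \eqref{PM}. Let $r\leq1$, $0\leq s<s+\tau\leq T$, and $u(s)=0$ in $B_r(x)$. Set
\begin{align*}
Y(r):=\frac{\tau^2}{r^{d+6}}\int_s^{s+\tau}\!\!\int_{B_r(x)}u^3,\qquad Z(r):=\frac{\tau}{r^{d+4}}\int_s^{s+\tau}\!\!\int_{B_r(x)}u^2.
\end{align*}
There are constants $\eps_0,C>0$ such that
\begin{enumerate}
\item if $Y(r)\leq\eps_0$, then $u(s+\tau)=0$ in $B_{r/2}(x)$;
\item $Y(r/2)\leq CZ(r)^{\frac4{d+4}}Y(r)^{\frac{d+2}{d+4}}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We only use that $\partial_tu=\Delta u^2-\nabla\cdot J$ with $|J|\leq Cu^2$. As $r\leq1$, this property passes to $\tau r^{-2}u(s+\tau\cdot,x+r\cdot)$. So let $r=\tau=1$, $s=0$, and $x=0$. For $1/2\leq r'<r''\leq1$, take a cut-off function $\eta$ between $B_{r'}$ and $B_{r''}$. Testing with $u\eta^2$ and using Young's inequality gives
\begin{align*}
\sup_{(0,1)}\int(u\eta)^2+\int_0^1\big\|(u\eta)^{3/2}\big\|_{H^1}^2\leq\frac C{(r''-r')^2}\int_0^1\!\!\int_{B_{r''}}u^3.
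\end{align*}
By \ref{TGN} with $f=(u\eta)^{3/2}$ and $p=4/3$,
\begin{align}
\int_0^1\!\!\int_{B_{r'}}u^{3+4/d}\leq C\Big(\frac1{(r''-r')^2}\int_0^1\!\!\int_{B_{r''}}u^3\Big)^{1+2/d}.\label{revH}
\end{align}
Let $Y_j$ be the integral of $u^3$ over $(0,1)\times B_{(1+2^{-j})/2}$. H\"older's inequality and \eqref{revH} give $Y_{j+1}\leq C^{j+1}Y_j^{1+2/(3d+4)}$. So (1) follows from \ref{Titer} and continuity in time. Claim (2) follows from \eqref{revH} and $\iint u^3\leq(\iint u^2)^{4/(d+4)}(\iint u^{3+4/d})^{d/(d+4)}$.
\end{proof}
\begin{Lemma}\label{LemRd}
Under \eqref{AssV}, problem \eqref{PM} has a unique solution in $\R^d$, and \eqref{apriori} holds. Moreover:
\begin{enumerate}
\item If $\supp u_0$ is compact, then $u\in L^2(0,T;H^1)\cap C([0,T];L^1)$ and, for a constant $c_0>0$,
\begin{align}
\supp u(t)\subset\supp u(s)+B_r\qquad\text{if }0<r\leq1\text{ and }0\leq t-s\leq c_0r^2/N.\label{speed}
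\end{align}
\item If $(V_n,u_{0n})$ satisfy \eqref{AssV}, $V_n\wstar V$ in $L^\infty(E_T)$, and $u_{0n}\to u_0$ in $L^1$, then $u_n\to u$ in $L^1(E_T)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In $\TT_L$, \eqref{speed} follows from Lemma \ref{LemLocal}(1), because $Y(r)\leq|B_1|(\tau N/r^2)^3$. Let $\supp u_0\subset\overline{B_R}$, and put $R':=R+1+TN/c_0$. This number does not depend on $L$, so we may take $L>R'+2$. Restrict the data to $[-L,L)^d$ and solve in $\TT_L$. By \eqref{speed}, the solution is supported in $\overline{B_{R'}}$. Its extension by zero solves \eqref{PM} in $\R^d$. It lies in $C([0,T];L^2)$ by \eqref{entropy} and $\partial_tu\in L^2(0,T;H^{-1})$. This proves (1).

Next, consider solutions $u_n$ that satisfy \eqref{apriori} and have data as in (2). From $|s_1-s_2|^3\leq|s_1^{3/2}-s_2^{3/2}|^2$ we get $\iint|u_n(t,x+y)-u_n(t,x)|^3\leq C|y|^2$. So spatial mollifications approximate $u_n$ in $L^3(E_T)$, uniformly in $n$. For a fixed mollifier they are equicontinuous, since $\partial_tu_n$ is bounded in $L^2(0,T;H^{-1})$. Further, \eqref{veryweak} gives
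\begin{align*}
\int_{|x|>2\ell}u_n(t)\leq\int_{|x|>\ell}u_{0n}+\frac C\ell\qquad\text{for }\ell\geq1.
\end{align*}
Hence $(u_n)$ is precompact in $L^1(E_T)$. Each limit point solves \eqref{PM} with data $(V,u_0)$ and satisfies \eqref{apriori}. The choice $V_n=V$, $u_{0n}=u_0\one_{B_n}$ yields existence in general, and uniqueness then yields (2).
\end{proof}

\subsection{Stability with respect to the advection direction}
The following estimate is the key to uniqueness for the coupled system.
\begin{Theorem}[$L^1$ stability for \eqref{PM}]\label{ThmStab}
Let $k$ be as in \eqref{Int}-\eqref{k}. Let $u,\wu$ solve \eqref{PM} in $\TT_L$ with data $(V,u_0)$ and $(\wV,\wu_0)$ that satisfy \eqref{AssV}. Assume that
\begin{align*}
\|\nabla\cdot V\|_{L^2(0,T;L^2)},\ \|\nabla\cdot\wV\|_{L^2(0,T;L^2)}\leq M,\qquad|V-\wV|\leq k\star h,\qquad0\leq h\in L^6(0,T;L^1).
\end{align*}
Then, with $C=C(T,L,m,m_\infty,M,k)$,
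\begin{align}
\|(u-\wu)(\tau)\|_1\leq\|u_0-\wu_0\|_1+C\|h\|_{L^6(0,\tau;L^1)}\qquad\text{for all }\tau\in(0,T].\label{stab}
\end{align}
\end{Theorem}
\begin{proof}
Fix $\tau$ and replace $V,\wV,h$ by zero outside $(0,\tau)$. Mollifying these three functions with one kernel preserves the assumptions. If both initial values are regularised in the same way, the right-hand side of \eqref{stab} does not increase. The left-hand side is lower semicontinuous under convergence in $H^{-1}$. So we may assume that $u$ and $\wu$ are smooth approximations as in Lemma \ref{LemTorus}.

\step{1} We show that $u$, and likewise $\wu$, satisfies
\begin{align}
\int_0^\tau t\int\big(|\nabla u|^4+|\partial_tu|^2\big)\leq C.\label{L4}
\end{align}
We have $\partial_tu=2u\Delta u+2|\nabla u|^2-f$, where $f:=\nabla\cdot(g(u)V)$ obeys $|f|\leq Cu(|\nabla u|+|\nabla\cdot V|)$. Integration by parts gives
\begin{align*}
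\int|\nabla u|^2\Delta u=\int u\Delta|\nabla u|^2=2\int u|\nabla^2u|^2-2\int|\nabla u|^2\Delta u-2\int u|\Delta u|^2.
\end{align*}
Testing the equation with $-\Delta u$ and inserting this identity, we obtain
\begin{align*}
\frac12\frac d{dt}\int|\nabla u|^2+\frac43\int u|\nabla^2u|^2=\int f\Delta u-\frac23\int u|\Delta u|^2\leq C\int\big(|\nabla u|^2+|\nabla\cdot V|^2\big).
\end{align*}
Multiplication by $t$ and \eqref{entropy} yield $\int_0^\tau t\int u|\nabla^2u|^2\leq C$. Further, $\int|\nabla u|^4=-\int u\nabla\cdot(|\nabla u|^2\nabla u)$ implies $\int|\nabla u|^4\leq C\int u^2|\nabla^2u|^2$. Together with the equation and $u\leq N$, this proves \eqref{L4}.

\step{2} Set $z:=u-\wu$, $\alpha:=u+\wu\in(0,2N]$, and $\xi:=\alpha^{-1}V\int_0^1g'(\wu+sz)\,ds$. The field $\xi$ is smooth, $|\xi|\leq C$ by \eqref{g}, and
\begin{align*}
\partial_tz=\Delta(\alpha z)-\nabla\cdot(\alpha z\xi)-\nabla\cdot\big(g(\wu)(V-\wV)\big).
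\end{align*}
Given a smooth $\psi_\tau$ with $|\psi_\tau|\leq1$, let $\psi$ solve the dual problem
\begin{align*}
\partial_t\psi+\alpha\Delta\psi+\alpha\xi\cdot\nabla\psi=0\quad\text{in }(0,\tau)\times\TT_L,\qquad\psi(\tau)=\psi_\tau.
\end{align*}
By the maximum principle, $|\psi|\leq1$. Put $q:=\alpha^2\nabla\psi$. Since $|g(\wu)|\leq C\alpha^2$ and $k$ is even,
\begin{align}
\int z(\tau)\psi_\tau=\int z(0)\psi(0)+\int_0^\tau\!\!\int g(\wu)(V-\wV)\cdot\nabla\psi\leq\|z(0)\|_1+C\int_0^\tau\|h\|_1\big\|k\star|q|\big\|_\infty.\label{duality}
\end{align}
We have $\partial_t\alpha=\nabla\cdot J$ with $|J|\leq C\alpha(1+|\nabla u|+|\nabla\wu|)$. Therefore
\begin{align*}
\frac12\frac d{dt}\int\alpha\psi^2&=\int\alpha^2|\nabla\psi|^2+\int\psi\,(2\alpha\nabla\alpha-J-\alpha^2\xi)\cdot\nabla\psi\\
&\geq\frac12\int\alpha^2|\nabla\psi|^2-C\int\big(1+|\nabla u|^2+|\nabla\wu|^2\big),
\end{align*}
and \eqref{entropy} gives
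\begin{align}
\int_0^\tau\!\!\int\alpha^2|\nabla\psi|^2\leq C,\qquad\text{in particular}\qquad\int_0^\tau\|q\|_2^2\leq C.\label{first}
\end{align}

\step{3} With $\omega(t):=t(\tau-t)/\tau$, we claim that
\begin{align}
\int_0^\tau\omega\|q\|_{H^1}^2\leq C.\label{second}
\end{align}
Consider the following functions of time:
\begin{align*}
P:=\int\alpha^4|\Delta\psi|^2,\qquad Q:=\int\alpha^4|\nabla\psi|^4,\qquad S:=\int\big(1+|\nabla\alpha|^4+|\partial_t\alpha|^2\big).
\end{align*}
On the torus, $\|\nabla q\|_2^2=\|\nabla\cdot q\|_2^2+\sum_{i<j}\|\partial_iq_j-\partial_jq_i\|_2^2$. The second derivatives of $\psi$ cancel in the last sum, and $\int\alpha^2|\nabla\alpha|^2|\nabla\psi|^2\leq\sqrt{SQ}$. Hence
\begin{align*}
\|\nabla q\|_2^2+\int\alpha^4|\nabla^2\psi|^2\leq C\big(P+\sqrt{SQ}\big).
\end{align*}
Using $|\psi|\leq1$, we deduce
\begin{align*}
Q=-\int\psi\,\nabla\cdot\big(\alpha^4|\nabla\psi|^2\nabla\psi\big)\leq C\big(P+\sqrt{SQ}\big)^{1/2}Q^{1/2}+4S^{1/4}Q^{3/4}.
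\end{align*}
By Young's inequality, these two estimates imply
\begin{align}
Q+\|\nabla q\|_2^2\leq C(P+S).\label{QP}
\end{align}
Next, the dual equation and \eqref{QP} give
\begin{align*}
\frac12\frac d{dt}\int\alpha^3|\nabla\psi|^2&=\frac32\int\alpha^2\partial_t\alpha|\nabla\psi|^2+\int\big(\alpha^2\Delta\psi+\alpha^2\xi\cdot\nabla\psi\big)\big(\alpha^2\Delta\psi+3\alpha\nabla\alpha\cdot\nabla\psi\big)\\
&\geq\frac12P-C\sqrt{SQ}\geq\frac14P-CS.
\end{align*}
We multiply by $\omega$ and integrate by parts in time. As $\omega(0)=\omega(\tau)=0$, $|\omega'|\leq1$, and $\omega\leq t$, estimates \eqref{L4} and \eqref{first} yield $\int_0^\tau\omega(P+S)\leq C$. Now \eqref{second} follows from \eqref{QP} and \eqref{first}.

\step{4} For $r\leq1$, the divergence theorem applied to $(y-x)|q(y)|^2$ gives
\begin{align*}
r\int_{\partial B_r(x)}|q|^2\leq d\|q\|_2^2+2\|q\|_2\|\nabla q\|_2.
\end{align*}
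The kernel $k$ is radial and bounded in $B_{1/2}$, and its profile is integrable over $(1/2,1)$. Integration in polar coordinates therefore shows that
\begin{align*}
\big\|k\star|q|\big\|_\infty\leq C\|q\|_2^{1/2}\|q\|_{H^1}^{1/2}.
\end{align*}
By H\"older's inequality, the last integral in \eqref{duality} is at most
\begin{align*}
C\Big(\int_0^\tau\|h\|_1^6\Big)^{1/6}\Big(\int_0^\tau\|q\|_2^2\Big)^{1/4}\Big(\int_0^\tau\omega\|q\|_{H^1}^2\Big)^{1/4}\Big(\int_0^\tau\omega^{-3/4}\Big)^{1/3}\leq C\|h\|_{L^6(0,\tau;L^1)}.
\end{align*}
Here we used \eqref{first}, \eqref{second}, and $\int_0^\tau\omega^{-3/4}=C\tau^{1/4}$. Taking the supremum over $\psi_\tau$ proves \eqref{stab}.
\end{proof}

\subsection{Expansion of the support}
In this Subsection $u$ solves \eqref{PM} in $\R^d$ under \eqref{AssV}.
\begin{Lemma}\label{LemThick}
The sets $\supp u(t)$ are nondecreasing in $t$. If $u_0\in U_{1/4}(R,m_\infty,\sigma)$, then $u(t)\in U_{2/5}(R',N,\sigma')$ for all $t\in[0,T]$, where $R',N,\sigma'>0$ depend on $T,R,m_\infty,\sigma$.
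\end{Lemma}
\begin{proof}
For $r\leq1$ let $p:=(1-|\cdot-x|^2/r^2)_+$ and $\eta:=p^3\in C^2_b$. Then
\begin{align*}
\Delta\eta-\beta\|\chi'\|_{L^\infty}|\nabla\eta|\geq r^{-2}(24p-Cp^2)\geq-Cr^{-2}\eta.
\end{align*}
So \eqref{veryweak} and \eqref{g} imply
\begin{align}
\int u(t)\eta\geq e^{-CN(t-s)/r^2}\int u(s)\eta\qquad\text{for }s\leq t.\label{retain}
\end{align}
This proves the first claim. Lemma \ref{LemRd} provides $R'$ and $N$. Let $x\in\supp u(t)$. If $B_{1/8}(x)$ meets $\supp u_0$, then $\int_{B_{3/8}(x)}u_0\geq\sigma$. Otherwise, Lemma \ref{LemLocal}(1) on the interval $[0,t]$ shows that $Y(1/8)>\eps_0$. In that case $\int_{B_{1/8}(x)}u(s)\geq\eps_08^{-d-6}N^{-2}T^{-3}$ for some $s\leq t$. In both cases \eqref{retain} with $r=2/5>3/8$ gives the required lower bound.
\end{proof}
For $0\leq s<t\leq T$ we define
\begin{align*}
W_{s,t}:=\int_s^t\theta(t')u^2(t')\,dt'\in H^1\cap L^\infty,\qquad\theta(t'):=\Big(\frac{t-t'}{t-s}\Big)^2.
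\end{align*}
Multiply \eqref{PM} by $\theta$ and integrate over $(s,t)$. With $e:=-\int_s^t\theta'u$, \eqref{g} and the Cauchy-Schwarz inequality give
\begin{align}
\Delta W_{s,t}-\nabla\cdot(\xi W_{s,t})=e-u(s),\qquad|\xi|\leq\beta\|\chi'\|_{L^\infty},\qquad0\leq e\leq2\Big(\frac{W_{s,t}}{t-s}\Big)^{1/2}.\label{ell}
\end{align}
By \ref{THar}, $W_{s,t}$ is continuous, so $\Omega(t):=\{W_{0,t}>0\}$ is open.
\begin{Lemma}\label{LemPos}
For a.e. $t\in(0,T)$ we have $u(t)>0$ a.e. in $\Omega(t)$.
\end{Lemma}
\begin{proof}
Let $s<t$ be Lebesgue points of $u:(0,T)\to L^1$ such that $\eta:=u^2(s)\in H^1$. Put $p:=u^2+\eps^2$ and $\Phi_\eps(u):=\log(u+\sqrt p)$. The function $\Phi_\eps$ is concave and Lipschitz, with $\Phi_\eps'(u)=p^{-1/2}$. In particular,
\begin{align*}
\Phi_\eps(u(t'+h))-\Phi_\eps(u(t'))\geq p^{-1/2}(t'+h)\,\big(u(t'+h)-u(t')\big).
\end{align*}
We multiply by $\eta^2/h$, integrate over $(s,t)\times\R^d$, and let $h\downarrow0$. Since $\eta^2p^{-1/2}\in L^2(0,T;H^1)$, we obtain
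\begin{align*}
\Big[\int\eta^2\Phi_\eps(u)\Big]_s^t&\geq\int_s^t\!\!\int(\nabla p-g(u)V)\cdot\Big(\frac12\eta^2p^{-3/2}\nabla p-2p^{-1/2}\eta\nabla\eta\Big)\\
&\geq-C\int_s^t\!\!\int p^{1/2}\big(\eta^2+|\nabla\eta|^2\big),
\end{align*}
where we used $|g(u)V|\leq Cp$ and Young's inequality. As $\eps\downarrow0$, $\Phi_\eps(u)$ decreases to $\log(2u)$. Since $u^4(s)\log(2u(s))$ is integrable, it follows that $\int u^4(s)\log(2u(t))>-\infty$. Hence $u(s)=0$ a.e. in $\{u(t)=0\}$. This holds for a.e. $s<t$, and so $W_{0,t}=0$ a.e. in $\{u(t)=0\}$.
\end{proof}
\begin{Lemma}\label{LemBall}
There is $C=C(m_\infty)$, independent of $T$, with the following property. If $t\geq1$ and $\Omega(t)$ contains no ball of radius one, then $\int_{B_{1/2}(x)}u_0\leq Ct^{-1/2}$ for all $x$.
\end{Lemma}
\begin{proof}
The function $W:=W_{0,t}$ has a zero in every ball $B_1(x)$. By \eqref{ell} and the first inequality in \ref{THar}, $\|W\|_\infty\leq C(m_\infty+\|W\|_\infty^{1/2})$. So $\|W\|_\infty\leq C$ and $e\leq Ct^{-1/2}$. The second inequality in \ref{THar} now gives $\int_{B_1(x)}W\leq Ct^{-1/2}$. Testing \eqref{ell} with $\eta:=(1-|\cdot-x|^2)_+^3$, we conclude that
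\[
\int u_0\eta=\int e\eta-\int W(\Delta\eta+\xi\cdot\nabla\eta)\leq Ct^{-1/2}.\qedhere
\]
\end{proof}
\begin{Lemma}\label{LemStrict}
If $\supp u_0$ is compact and $0\leq t_1<t\leq T$, then $\supp u(t_1)\setminus\supp u_0\subset\Omega(t)$.
\end{Lemma}
\begin{proof}
Let $x\notin\Omega(t)$. We claim that there is a constant $\eps\in(0,1/2]$ such that, for all $s\in[0,t)$,
\begin{align}
x\notin\supp u(s)\qquad\Rightarrow\qquad x\notin\supp u(s+\eps(t-s)).\label{advance}
\end{align}
If $x\notin\supp u_0$, iteration of \eqref{advance} gives times $s_j\uparrow t$ with $x\notin\supp u(s_j)$. The Lemma then follows because the supports are nondecreasing.

To prove \eqref{advance}, let $W:=W_{s,t}$ and $S(r):=(t-s)r^{-4}\sup_{B_r(x)}W$. Since $W$ is bounded by a multiple of $W_{0,t}$, we have $W(x)=0$. For small $r$, $u(s)$ vanishes in $B_{4r}(x)$. So \eqref{ell} and \ref{THar} give $S(r)\leq CS(4r)^{1/2}$. By \ref{Titer}, $S(r_j)\leq C$ for $r_j:=2^{-j}$ and all large $j$, where $C$ does not depend on $s$.

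We apply Lemma \ref{LemLocal} with $\tau:=\eps(t-s)$. As $\theta\geq1/4$ on $(s,s+\tau)$, we have $Z(r_j)\leq4|B_1|\eps S(r_j)\leq C\eps$ for large $j$. Part (2) of that Lemma and \ref{Titer} yield $\limsup_jY(r_j)\leq C\eps^2$. If $C\eps^2<\eps_0$, then part (1) gives \eqref{advance}.
\end{proof}

\section{Well-posedness and lifespan for \texorpdfstring{\eqref{PDE}-\eqref{IE}}{the system} (proofs of Theorems \ref{ThmGlobal} and \ref{ThmBreak})}\label{SecProof}
Let $\|u_0\|_1\leq m$ and $\beta:=m\|F\|_{L^\infty(0,1)}$. By conservation of mass, every solution to \eqref{PDE}-\eqref{IE} has its drift in
\begin{align*}
\V:=\{V\in L^\infty(E_T;\R^d):\ |V|\leq\beta\}.
\end{align*}
So Section \ref{SecPM} applies to it, with $\beta$ independent of $G^\pm$. For $V\in\V$ we denote by $u^V$ the solution to \eqref{PM} in $\R^d$. Existence rests on the following observation.
\begin{Lemma}\label{LemFP}
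Let $u_0\in U$, and let $\mathcal Z\subset U$ contain $u^V(t)$ for all $V\in\V$ and $t\in[0,T]$. Let $\NN:[0,T]\times\mathcal Z\to L^1$ be continuous with respect to the $L^1$ metric on $\mathcal Z$. Assume that each $\NN(t,f)$ equals $wf$ for a solution $w$ to \eqref{IE} for $f$ at time $t$. Then \eqref{PDE}-\eqref{IE} has a solution on $[0,T]$ with $(wu)(t)=\NN(t,u(t))$ for all $t$.
\end{Lemma}
\begin{proof}
In the weak-$*$ topology, $\V$ is compact, convex, and metrisable. The function $v^V(t):=\NN(t,u^V(t))$ is measurable, and $0\leq v^V\leq u^V$. So the convex set
\begin{align*}
\Gamma(V):=\big\{V'\in\V:\ u^VV'=v^V(\nabla H\star u^V)\text{ a.e. in }E_T\big\}
\end{align*}
is nonempty. Let $V_n\wstar V$. By Lemma \ref{LemRd}(2), $u^{V_n}\to u^V$ in $L^1(E_T)$, hence in $L^1(\R^d)$ at a.e. time along a subsequence. By the continuity of $\NN$ and dominated convergence, $v^{V_n}\to v^V$ in $L^1(E_T)$. Thus $\Gamma$ has a closed graph, and \ref{TKak} provides $V\in\Gamma(V)$. Then $u:=u^V$ and $w:=v^V/u^V$, with $w:=0$ on $\{u=0\}$, form the required solution.
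\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGlobal}]
We prove the Theorem under the more general condition \eqref{Int}.

\step{1} (Existence.) If $\supp u_0$ is compact, then so is $\supp u^V(t)$, by \eqref{speed}. In this case, and also if $K^+$ is bounded, Theorem \ref{ThmIE} shows that the map $\NN$ of Section \ref{SecIE} is defined on $[0,T]\times\mathcal Z$, where $\mathcal Z$ is the set of all $u^V(t)$. It is continuous by \eqref{apriori} and Lemma \ref{LemCont}. Lemma \ref{LemFP} gives existence in (1) and (3). The continuity in time claimed in (1) follows from Lemmas \ref{LemRd}(1) and \ref{LemCont}.

\step{2} (Uniqueness and stability.) Let $(u,w)$ and $(\wu,\ww)$ be any solutions with initial values in $U_{1/4}(R,m_\infty,\sigma)$. By Lemma \ref{LemThick}, $u(t)$ and $\wu(t)$ stay in a fixed class $U_{2/5}(R',N,\sigma')$. We choose the representatives \eqref{ext} of $w$ and $\ww$, which does not affect \eqref{PDE}, and set
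\begin{align*}
V:=w(\nabla H\star u),\qquad\wV:=\ww(\nabla H\star\wu).
\end{align*}
All these functions are supported in $\overline{B_{R'+1}}$, so we may regard them as functions on $\TT_L$ with $L>R'+2$. By \eqref{wH1} and Young's inequality,
\begin{align*}
\|\nabla\cdot V\|_2\leq\beta\|\nabla w\|_2+\|\nabla H\|_1\|\nabla u\|_2\leq C(1+\|\nabla u\|_2).
\end{align*}
Hence \eqref{entropy} bounds $\nabla\cdot V$, and likewise $\nabla\cdot\wV$, in $L^2(0,T;L^2)$. By \eqref{wpoint}, \eqref{vLip}, and $|\nabla H|\leq Ck$,
\begin{align*}
|V-\wV|\leq k\star h,\qquad h:=C\big(|u-\wu|+|wu-\ww\wu|\big),\qquad\|h\|_1\leq C\|u-\wu\|_1.
\end{align*}
Theorem \ref{ThmStab} shows that $y(t):=\|(u-\wu)(t)\|_1$ satisfies
\begin{align*}
y(\tau)^6\leq32y(0)^6+C\int_0^\tau y(t)^6\,dt\qquad\text{for all }\tau\in[0,T].
\end{align*}
Gr\"onwall's inequality and \eqref{vLip} give \eqref{Lip}. Every compactly supported $u_0\in U$ lies in some $U_{1/4}(R,m_\infty,\sigma)$, so uniqueness in (1) follows.

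\step{3} (Generic uniqueness.) This is a standard category argument. Let $K^+$ be bounded. For integrable $u_0$ with $0\leq u_0\leq m_\infty$, let $\Lambda(u_0)$ be the diameter in $L^1(E_T)$ of the set of $u$-components of solutions. Since $u$ determines $wu$, uniqueness is equivalent to $\Lambda(u_0)=0$.

Let $u_{0n}\to u_0$ in $L^1$, and let $(u_n,w_n)$ be corresponding solutions. Along a subsequence their drifts converge weakly-$*$ to some $V$. As in Lemma \ref{LemFP}, we get $u_n\to u^V$ and $w_nu_n\to v^V$ in $L^1(E_T)$, and the limit is a solution for $u_0$. So $\Lambda$ is upper semicontinuous, and $\{\Lambda=0\}=\bigcap_j\{\Lambda<1/j\}$ is a $G_\delta$ set. It is dense by (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBreak}]
Let $(u,w)$ be any solution on $[0,T]$. By Lemmas \ref{LemObs} and \ref{LemPos}, for a.e. $t\in(0,T)$,
\begin{align}
|x-y|\neq1\qquad\text{for all }x\in\Omega(t),\ y\in\supp u(t).\label{avoid}
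\end{align}

\step{1} For such $t$, the set $\Omega(t)\subset\supp u(t)$ contains no ball of radius one. Lemma \ref{LemBall} then gives (1).

\step{2} Let $\supp u_0$ be compact and $\gamma(u_0)>0$. We show that $\gamma(u(t_1))>0$ for all $t_1<T$. Otherwise there are $x,y\in\supp u(t_1)$ with $|x-y|=1$. One of them, say $x$, lies outside $\supp u_0$. Choose $t\in(t_1,T)$ for which \eqref{avoid} holds. Then $x\in\Omega(t)$ by Lemma \ref{LemStrict}, and $y\in\supp u(t)$ by Lemma \ref{LemThick}. This contradicts \eqref{avoid}.

\step{3} For $\gamma\in(0,1]$, the truncation $\varphi^-_\gamma:=\min\{\varphi^-,\varphi^-(1-\gamma)\}$ satisfies \eqref{Int}. If $\gamma(f)\geq\gamma$, then $\varphi_\gamma^-(|x-y|)=\varphi^-(|x-y|)$ for all $x,y\in\supp f$. So a pair whose gap stays at least $\gamma$ solves the original system if and only if it solves the truncated one. The latter is covered by the proof of Theorem \ref{ThmGlobal}, and (3) follows.

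The gap is nonincreasing in time by Lemma \ref{LemThick}. By Step 2, two solutions on $[0,T]$ with the same initial value as in (2) solve a common truncated system on $[0,t_1]$, for each $t_1<T$. Hence they agree on $[0,T)$. They also agree at $T$, by the continuity of $u$ and Theorem \ref{ThmIE}.

\step{4} Solve the truncated system with $\gamma:=\gamma(u_0)/2$ on $[0,1]$. By \eqref{speed} with $r:=\gamma(u_0)/4$, the gap stays at least $\gamma$ up to the time $c_1\gamma(u_0)^2$, where $c_1:=\min\{1,c_0/(16N)\}$. Thus $T_{\max}\geq c_1\gamma(u_0)^2$.

Finally, $T_{\max}<\infty$, so $u$ is bounded on $[0,T_{\max})$ by \eqref{apriori}. If the gap had a positive limit at $T_{\max}$, we could restart from $u(t)$ for a time independent of $t<T_{\max}$. This would produce a solution beyond $T_{\max}$. Hence $\gamma(u(t))\downarrow0$.
\end{proof}

We close by showing that uniqueness requires some condition at infinity.
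\begin{Example}[Non-uniqueness for an unbounded support]\label{ExNon}
Let $d=1$ and $T=1$, and let $a^\pm,b^\pm$ be arbitrary. Take $\chi>0$ on $(0,\infty)$, and $0\leq F\leq1$ with $F=0$ on $[0,1/4]$ and $F=1$ on $[1/2,1]$. We construct smooth time-independent $K^\pm$ and $u_0\in U$ for which there are two solutions with different $u$.

\step{1} (The data.) For $n\geq0$ and a small $\eps>0$, let $r_n:=8^{-n}\eps$ and $I_n:=[3n/4-r_n,3n/4+r_n]$. Let $u_{0n}$ be constant on the middle half of $I_n$ and zero elsewhere, with mass $m_n\in(0,r_n]$. Then $u_0:=\sum u_{0n}$ satisfies \eqref{AssV} with $m=m_\infty=\beta=1$. Choose $m_n$ so small that $(r_n/2)^{-7}N^2m_n\leq\eps_0$. By Lemma \ref{LemLocal}(1), for every $V\in\V$ the solution starting from $u_{0n}$ stays supported in $I_n$. By Lemma \ref{LemRd}(2), $u^V$ is the sum of these solutions. So $u^V(t)$ belongs to
\begin{align*}
\mathcal Z:=\Big\{0\leq f\leq N:\ \supp f\subset\bigcup_nI_n,\ \int_{I_n}f=m_n\text{ for all }n\Big\}.
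\end{align*}
Define $\kappa_n>0$ by $r_n\kappa_nm_{n+1}=m_n+\kappa_{n-1}m_{n-1}$, where objects with index $-1$ are omitted. Let $K>0$ be smooth, with $K=1$ on $I_n$ and $K=\kappa_n$ on $(I_n+I_{n+1})/2$ for all $n$. Set $K^\pm:=K/\varphi^\pm(3/4)$. A point $x\in I_n$ interacts only with $I_{n-1}\cup I_n\cup I_{n+1}$, and for $f\in\mathcal Z$
\begin{align}
\Big|\frac{G^\pm(x,y)}{\kappa_n}-1\Big|\leq Cr_n\quad\text{for }y\in I_{n+1},\qquad\int_{I_{n-1}\cup I_n}G^\pm(x,y)f(y)\,dy\leq Cr_n\kappa_nm_{n+1}.\label{oneway}
\end{align}

\step{2} (Two branches of solutions to \eqref{IE}.) Substitute $w=e^\vartheta/(1+e^\vartheta)$. Equation \eqref{IE} for $f\in\mathcal Z$ becomes
\begin{align*}
\vartheta=\mathcal F(\vartheta):=\log\G^+((1-w)f)-\log\G^-(wf).
\end{align*}
Fix $\lambda\in\{-2,2\}$. Let $\Theta$ be the convex set of Borel functions on $\bigcup I_n$ with $|\vartheta-(-1)^n\lambda|\leq8^{-n}$ on $I_n$. It is complete in the metric induced by $\|\zeta\|:=\sup_n8^n\sup_{I_n}|\zeta|$. On $\Theta$ both $w$ and $1-w$ are bounded away from zero, and their logarithms are $1$-Lipschitz in $\vartheta$. So for small $\eps$, \eqref{oneway} gives
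\begin{align*}
|\mathcal F(\vartheta)-(-1)^n\lambda|\leq2\cdot8^{-n-1}+Cr_n\leq8^{-n}\qquad\text{on }I_n.
\end{align*}
At $x\in I_n$, the derivative of either term of $\mathcal F$ in a direction $\zeta$ is bounded by a weighted mean of $|\zeta|$. By \eqref{oneway}, the weight of $I_{n-1}\cup I_n$ in this mean is at most $Cr_n$. Hence $\mathcal F$ maps $\Theta$ into itself with Lipschitz constant $2(1/8+8C\eps)<1$. Let $w_\lambda[f]$ correspond to its fixed point.

The map $f\mapsto w_\lambda[f]f$ is continuous in $L^1$. Indeed, let $f_j\to f$ in $\mathcal Z$. As in Lemma \ref{LemCont}, along a subsequence $A_j^\pm$ converge pointwise on $\bigcup I_n$, and the limits are positive by \eqref{oneway}. So the fixed points $\log(A_j^+/A_j^-)$ converge pointwise to an element of $\Theta$. By dominated convergence, this is the fixed point for $f$.

\step{3} (Two solutions.) Lemma \ref{LemFP} yields solutions $(u_\lambda,w_\lambda)$ for $\lambda=\pm2$, with $w_2>1/2>w_{-2}$ on $I_0$. On $I_0$ we have $H'\star u_\lambda=m_1$. Use \eqref{veryweak} with a test function that equals $x$ near $I_0$ and vanishes near all other $I_n$. This gives
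\begin{align*}
\int_{I_0}x\,\big(u_\lambda(1,x)-u_0(x)\big)\,dx=m_1\int_0^1\!\!\int_{I_0}w_\lambda u_\lambda\chi(u_\lambda).
\end{align*}
If $u_2=u_{-2}$, the left-hand sides would agree while the right-hand sides would not. Hence $u_2\neq u_{-2}$.
\end{Example}

\end{document}
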